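\documentclass{amsart}

\usepackage{amsmath,amssymb,enumerate,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\UP}{\blacktriangle}
\newcommand{\DOWN}{\blacktriangledown}
\newcommand{\RS}{\mathit{RS}}

\begin{document}

\title{Tolerances whose rough sets form a lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the tolerances $R$ on an arbitrary set $U$ for which the ordered set $\RS$ of rough
sets is a lattice, answering a question of J\"arvinen and Radeleczki. We show that $\RS$ is a lattice
if and only if it is a complete lattice, and that this happens exactly when the frontier between any
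two disjoint upper approximations admits a certain two-colouring. From this we derive one sufficient
condition that covers both irredundant coverings and tolerances without chordless paths of length
four, and we determine when $\RS$ is a modular or a distributive lattice. We prove that the logical
form of the characterization is optimal. For finite $U$, it is $\Pi_2^p$-complete to decide whether
$\RS$ is a lattice, even if $R^3 = U \times U$. For countable $U$, the lattice property is
$\boldsymbol{\Pi}^1_2$-complete. Hence it is not equivalent to any first-order condition on $R$, nor to
any second-order condition of the form $\exists\forall$.
\end{abstract}

\maketitle

\section{Introduction}

In the theory of rough sets, initiated by Z.~Pawlak \cite{Pawl82}, a subset of a universe $U$ is
observed through a relation $R$ that tells which objects cannot be told apart. Let
$R(x) = \{ y \in U \mid x \, R \, y\}$. A set $X \subseteq U$ is then described by its
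\emph{lower} and \emph{upper approximations}
\[
X^\DOWN = \{ x \in U \mid R(x) \subseteq X \} \quad \text{and} \quad
X^\UP = \{ x \in U \mid R(x) \cap X \neq \emptyset \}.
\]
The pair $\mathcal{A}(X) = (X^\DOWN,X^\UP)$ is the \emph{rough set} of $X$, and
\[
\RS = \{ \mathcal{A}(X) \mid X \subseteq U \}
\]
is ordered by inclusion in both coordinates.

If $R$ is an equivalence, then $\RS$ is a regular double Stone lattice \cite{Com93,PomPom88}, and if
$R$ is a quasiorder, then $\RS$ is a completely distributive lattice \cite{JRV09}. For
\emph{tolerances}, that is, reflexive and symmetric relations, $\RS$ may fail to be a lattice already
on five points \cite{Jarv01}. J.~J\"arvinen and S.~Radeleczki \cite{JR14} found two classes of
tolerances for which this failure does not occur. They proved that $\RS$ is an algebraic completely
distributive lattice exactly when $R$ is induced by an irredundant covering
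\cite[Theorem~4.8]{JR14}. They also proved that $\RS$ is a complete lattice under the following
condition \cite[Theorem~4.12]{JR14}:
\begin{itemize}
\item[(C)] whenever $a_0,\ldots,a_4$ are distinct and $a_0 \, R \, a_1 \, R \cdots R \, a_4$, some
$a_i$ and $a_j$ with $|i-j| \geq 2$ are $R$-related.
\end{itemize}
Neither condition is necessary, and their paper closes with the question of which tolerances make
$\RS$ a lattice.

Later work has mainly taken two directions. Tolerances induced by irredundant coverings and their
algebras are studied in \cite{JR15,JR18}. For more general relations, $\RS$ is replaced by its
Dedekind--MacNeille completion, which was described by D.~Umadevi \cite{Uma15} and is investigated in
\cite{JR23,JR24,JR26}. As far as we know, the question about $\RS$ itself has remained open, and so
has its computational complexity.

In this paper, we answer the question for all tolerances on all sets. The answer is a condition (L)
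of the form ``for all sets $A$ and $B$ there is a set $Z$ such that \dots''. Since (C) and the property
of being induced by an irredundant covering can be stated by quantifying over points only, one would
hope for a necessary and sufficient condition of the same kind. We prove that none exists, and that
the two alternating set quantifiers in (L) can be neither removed nor reversed.

The paper is organized as follows. Section~\ref{Sec:Prelim} collects the facts that we use. In
Section~\ref{Sec:Char}, we prove that (L) holds if and only if $\RS$ is a lattice, and if and only if
$\RS$ is a complete lattice (Theorem~\ref{Thm:Main}). In Section~\ref{Sec:Sufficient}, we deduce a
sufficient condition that contains both of those in \cite{JR14}, and we characterize the tolerances
for which $\RS$ is a modular or a distributive lattice. Section~\ref{Sec:Complexity} determines the exact
complexity of the lattice property for finite and for countable universes
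(Theorems~\ref{Thm:Finite} and~\ref{Thm:Countable}).

\section{Preliminaries: Approximations, ortholattices, and complexity classes}
\label{Sec:Prelim}

Throughout, $R$ is a tolerance on $U$ and $X^c = U \setminus X$. The facts about approximations
recalled here can be found in \cite{JR14}, whose results we cite by their numbers in the arXiv version.
For all $X \subseteq U$, we have $X^\UP = \bigcup_{x \in X} R(x)$ and
\[
X^{c\DOWN} = X^{\UP c}, \qquad X^{\DOWN\UP} \subseteq X \subseteq X^{\UP\DOWN}, \qquad
X^{\UP\DOWN\UP} = X^\UP, \qquad X^{\DOWN\UP\DOWN} = X^\DOWN .
\]
In particular,
\begin{equation} \label{Eq:Order}
\mathcal{A}(X) \leq \mathcal{A}(Y) \iff X^\DOWN \subseteq Y^\DOWN \text{ and }
Y^{c\DOWN} \subseteq X^{c\DOWN}.
\end{equation}
We write $\wp(U)^\DOWN$ and $\wp(U)^\UP$ for the families of all lower and all upper approximations.
A set $P$ belongs to $\wp(U)^\UP$ if and only if $P = P^{\DOWN\UP}$, that is, for each $p \in P$ there
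is $a$ with $p \in R(a) \subseteq P$. We also put
\[
\mathcal{S} = \{ x \in U \mid R(x) = \{x\} \}.
\]
Every $T \subseteq \mathcal{S}$ satisfies $T^\DOWN = T = T^\UP$.

The families $\wp(U)^\DOWN$ and $\wp(U)^\UP$ are isomorphic complete lattices. In $\wp(U)^\DOWN$, meets
are intersections, and $A^\top = A^{\UP c}$ is an orthocomplementation. This ortholattice is called
\emph{orthomodular} if $A \subseteq B$ implies $B = A \vee (B \cap A^\top)$. Every modular ortholattice
is orthomodular. We need two results of J\"arvinen and Radeleczki.

\begin{proposition}[{\cite[Corollary~4.5 and Theorem~3.4]{JR14}}] \label{Prop:Known}
Let $R$ be a tolerance on $U$.
\begin{enumerate}[\rm (a)]
\item If $\RS$ is a complete lattice, then it is a complete sublattice of
$\wp(U)^\DOWN \times \wp(U)^\UP$ that projects onto both factors.
\item $R$ is induced by an irredundant covering if and only if for all $x \, R \, y$ there is $z$ such
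that $R(z) \subseteq R(x) \cap R(y)$ and $R(z) \subseteq R(w)$ for all $w \in R(z)$.
\end{enumerate}
\end{proposition}

A decision problem is in $\Pi_2^p$ if it has the form ``for all $y$ there is $x$ such that \dots'',
where $y$ and $x$ have polynomial length and the remaining test runs in polynomial time. The
complementary class is $\Sigma_2^p$. A \emph{clause} is a set of literals, read as their disjunction.
The following problem is $\Pi_2^p$-complete \cite{Stock76,Wrath76}: given finitely many nonempty
finite clauses whose variables are divided into \emph{universal} and \emph{existential} ones, decide
whether every assignment of the universal variables extends to an assignment satisfying all clauses.

The analogous classes of subsets of Polish spaces are the projective classes
$\boldsymbol{\Pi}^1_2$ and $\boldsymbol{\Sigma}^1_2$; see \cite[Sections~14 and~37]{Kechris}. A set
$E \subseteq 2^{\mathbb{N}}$ is $\boldsymbol{\Pi}^1_2$ if and only if there are open sets
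$O_n \subseteq (2^{\mathbb{N}})^3$ such that
\begin{equation} \label{Eq:NormalForm}
\zeta \in E \iff (\forall \eta \in 2^{\mathbb{N}})(\exists \xi \in 2^{\mathbb{N}})\
(\zeta,\eta,\xi) \in \bigcap_{n \in \mathbb{N}} O_n .
\end{equation}
A $\boldsymbol{\Pi}^1_2$ set is \emph{$\boldsymbol{\Pi}^1_2$-complete} if every such $E$ is its preimage
under a continuous map. It is then not $\boldsymbol{\Sigma}^1_2$, because $\boldsymbol{\Sigma}^1_2$ is
closed under continuous preimages and some $\boldsymbol{\Pi}^1_2$ subset of $2^{\mathbb{N}}$ is not
$\boldsymbol{\Sigma}^1_2$.

\section{Tolerances determining lattices of rough sets}
\label{Sec:Char}

Let $P,Q \in \wp(U)^\UP$ be disjoint. Their \emph{frontier} is the set
\[
F = (P^\UP \cap Q^\UP) \setminus (P \cup Q)
\]
of the outside points that are related both to a point of $P$ and to a point of $Q$. We consider two
families of nonempty subsets of $F$:
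\begin{align*}
\mathcal{L}_P &= \{ R(p) \setminus P \mid p \in P \setminus P^\DOWN \text{ and } R(p) \subseteq P \cup F \},\\
\mathcal{L}_Q &= \{ R(q) \setminus Q \mid q \in Q \setminus Q^\DOWN \text{ and } R(q) \subseteq Q \cup F \}.
\end{align*}
A set $Z \subseteq F$ \emph{separates} $(P,Q)$ if it includes no member of $\mathcal{L}_P$ and meets
every member of $\mathcal{L}_Q$. If such a set exists, the pair $(P,Q)$ is \emph{separable}. This notion
is symmetric in $P$ and $Q$, as is seen by replacing $Z$ with $F \setminus Z$. A pair with an empty
frontier is always separable. Our condition is the following:
\begin{itemize}
\item[(L)] For all $A,B \subseteq U$ with $A^\UP \cap B^\UP = \emptyset$, the pair $(A^\UP,B^\UP)$ is
separable.
\end{itemize}

\begin{example}
Let $U = \{1,\ldots,5\}$ and let $x \, R \, y$ mean $|x - y| \leq 1$. This is the counterexample of
\cite{Jarv01}. For $P = R(1) = \{1,2\}$ and $Q = R(5) = \{4,5\}$, we get $F = \{3\}$ and
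$\mathcal{L}_P = \mathcal{L}_Q = \{\{3\}\}$. Hence (L) fails.
\end{example}

The pairs $(P^\DOWN,Q^\DOWN)$ in the next lemma form the disjoint representation of the
Dedekind--MacNeille completion of $\RS$ given in \cite[Section~5]{JR14}. The lemma tells which of them
come from rough sets, and it shows that all obstructions lie on the frontier. In place of the parity
argument of \cite[Lemma~4.7]{JR14}, we use a maximal independent set, as in the usual proof of
O.~Ore's theorem that a graph without isolated vertices has two disjoint dominating sets \cite{Ore62}.

\begin{lemma} \label{Lem:Frontier}
Let $P,Q \in \wp(U)^\UP$ be disjoint and let $\mathcal{S} \subseteq P \cup Q$. There exists
$X \subseteq U$ with $X^\DOWN = P^\DOWN$ and $X^{c\DOWN} = Q^\DOWN$ if and only if $(P,Q)$ is separable.
\end{lemma}

\begin{proof}
($\Rightarrow$)\, We have $P = P^{\DOWN\UP} = X^{\DOWN\UP} \subseteq X$, and similarly
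$Q \subseteq X^c$. Let $Z = X \cap F$. If $R(p) \setminus P \subseteq Z$, then $R(p) \subseteq X$, and so
$p \in X^\DOWN = P^\DOWN$. Thus $Z$ includes no member of $\mathcal{L}_P$. In the same way,
$F \setminus Z$ includes no member of $\mathcal{L}_Q$.

($\Leftarrow$)\, Let $Z$ separate $(P,Q)$, and put
\[
X_0 = P \cup Z \cup \big( Q^\UP \setminus (P^\UP \cup Q) \big) \quad \text{and} \quad
V = U \setminus (X_0 \cup Q)^\UP .
\]
By Zorn's lemma, there is a maximal subset $M$ of $V$ in which no two distinct elements are
$R$-related. Maximality gives $V \subseteq M^\UP$. Let $X = X_0 \cup M$. Since $M$ is disjoint from
$P^\UP \cup Q^\UP$, we have $X \cap Q = \emptyset$ and
\begin{equation} \label{Eq:Parts}
X \setminus Q^\UP \subseteq P \cup M, \qquad X \cap P^\UP = P \cup Z, \qquad
Q^\UP \setminus X \subseteq Q \cup (F \setminus Z).
\end{equation}
The inclusions $P^\DOWN \subseteq X^\DOWN$ and $Q^\DOWN \subseteq X^{c\DOWN}$ are clear.

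Let $x \in X^\DOWN$. Then $x \in X$, and $x \notin Q^\UP$ because $R(x) \subseteq X \subseteq Q^c$. By
\eqref{Eq:Parts}, $x \in P \cup M$. Suppose that $x \in M$. Then $x \notin \mathcal{S}$, so there is
$y \in R(x)$ with $y \neq x$. We have $y \notin M$ by the choice of $M$, and $y \notin X_0$ because
$x \notin X_0^\UP$. This contradicts $R(x) \subseteq X$. Hence $x \in P$ and
$R(x) \subseteq X \cap P^\UP = P \cup Z$. If $x \notin P^\DOWN$, then $R(x) \setminus P$ is a member of
$\mathcal{L}_P$ included in $Z$, which is impossible. Thus $X^\DOWN = P^\DOWN$.

Let $x \in X^{c\DOWN}$, that is, $x \notin X_0^\UP \cup M^\UP$. From $V \subseteq M^\UP$ we get
$x \notin V$, and therefore $x \in Q^\UP$. By \eqref{Eq:Parts}, $x \in Q \cup F$. Since
$F \subseteq P^\UP \subseteq X_0^\UP$, it follows that $x \in Q$. Hence
$R(x) \subseteq Q^\UP \setminus X \subseteq Q \cup (F \setminus Z)$. If $x \notin Q^\DOWN$, then
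$R(x) \setminus Q$ is a member of $\mathcal{L}_Q$ disjoint from $Z$, which is impossible. Thus
$X^{c\DOWN} = Q^\DOWN$.
\end{proof}

An ordered set has the \emph{interpolation property} if, whenever $\alpha_1$ and $\alpha_2$ are both
below $\beta_1$ and $\beta_2$, some element lies above both $\alpha_i$ and below both $\beta_j$. We can
now prove our first main result.

\begin{theorem} \label{Thm:Main}
For any tolerance $R$ on any set $U$, the following assertions are equivalent:
\begin{enumerate}[\rm (a)]
\item $\RS$ is a complete lattice.
\item $\RS$ is a lattice.
\item $\RS$ has the interpolation property.
\item $R$ satisfies {\rm (L)}.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) are obvious.

(c)$\Rightarrow$(d): Let $P,Q \in \wp(U)^\UP$ be disjoint. Adding $\mathcal{S} \setminus (P \cup Q)$ to
$Q$ changes neither the frontier nor the two families, so we may assume that
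$\mathcal{S} \subseteq P \cup Q$. The pairs $(\mathcal{S} \cap P, Q)$ and $(P, \mathcal{S} \cap Q)$ have
empty frontiers. By Lemma~\ref{Lem:Frontier}, there are sets $X_1$ and $X_2$ such that
\[
(X_1^\DOWN, X_1^{c\DOWN}) = (\mathcal{S} \cap P, Q^\DOWN) \quad \text{and} \quad
(X_2^\DOWN, X_2^{c\DOWN}) = (P^\DOWN, \mathcal{S} \cap Q).
\]
We have $\mathcal{S} \cap P \subseteq P^\DOWN \subseteq Q^{c\DOWN}$ and
$\mathcal{S} \cap Q \subseteq Q^\DOWN \subseteq P^{c\DOWN}$. By \eqref{Eq:Order}, both $\mathcal{A}(P)$ and
$\mathcal{A}(X_1)$ are below both $\mathcal{A}(X_2)$ and $\mathcal{A}(Q^c)$. Let $\mathcal{A}(X)$
interpolate between them. Then $\mathcal{A}(P) \leq \mathcal{A}(X) \leq \mathcal{A}(X_2)$ gives
$X^\DOWN = P^\DOWN$, and $\mathcal{A}(X_1) \leq \mathcal{A}(X) \leq \mathcal{A}(Q^c)$ gives
$X^{c\DOWN} = Q^\DOWN$. By Lemma~\ref{Lem:Frontier}, $(P,Q)$ is separable.

(d)$\Rightarrow$(a): It suffices to show that all joins exist. Let $\mathcal{X} \subseteq \wp(U)$ and put
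\[
W = \bigcup \mathcal{X}, \qquad P = \Big( \bigcup_{X \in \mathcal{X}} X^\DOWN \Big)^\UP, \qquad
Q = W^{c\DOWN\UP}.
\]
Then $P \subseteq W$ and $Q \subseteq W^c$. Moreover, $\mathcal{S} \cap W \subseteq P$ and
$\mathcal{S} \setminus W \subseteq Q$. By (L) and Lemma~\ref{Lem:Frontier}, there is a set $Y$ with
$Y^\DOWN = P^\DOWN$ and $Y^{c\DOWN} = Q^\DOWN = W^{c\DOWN}$. This means that
\[
\mathcal{A}(Y) = \Big( \big( \bigcup_{X \in \mathcal{X}} X^\DOWN \big)^{\UP\DOWN},
\bigcup_{X \in \mathcal{X}} X^\UP \Big).
\]
This pair is the join of $\{ \mathcal{A}(X) \mid X \in \mathcal{X} \}$ in
$\wp(U)^\DOWN \times \wp(U)^\UP$, and hence also in $\RS$.
\end{proof}

\section{Sufficient conditions and distributive lattices of rough sets}
\label{Sec:Sufficient}

We call a pair $(x,y) \in R$ \emph{thin} if there is no $z \in U$ with $R(z) \subseteq R(x) \cap R(y)$.
A \emph{critical path} is a sequence $(a,p,d,q,b)$, with consecutive terms $R$-related, such that
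$(p,d)$ and $(d,q)$ are thin and
\begin{equation} \label{Eq:Critical}
R(a) \cap R(b) = R(a) \cap R(q) = R(p) \cap R(b) = \emptyset .
\end{equation}
The nonempty set $R(p) \cap R(q)$ is the \emph{neck} of this path.

\begin{theorem} \label{Thm:Neck}
If there is a set $Y \subseteq U$ such that the neck of every critical path meets both $Y$ and $Y^c$,
then $\RS$ is a complete lattice. In particular, this holds if there is no critical path.
\end{theorem}

\begin{proof}
Let $P,Q \in \wp(U)^\UP$ be disjoint. We first show that if $L = R(p) \setminus P \in \mathcal{L}_P$ and
$L' = R(q) \setminus Q \in \mathcal{L}_Q$ have a common element $d$, then $L \cap L'$ is a neck. Here $p$
and $q$ are as in the definition of the two families. Choose $a$ and $b$ with
$p \in R(a) \subseteq P$ and $q \in R(b) \subseteq Q$. The inclusions $R(p) \subseteq P \cup F$ and
$R(q) \subseteq Q \cup F$ give \eqref{Eq:Critical} and $R(p) \cap R(q) = L \cap L'$.

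Suppose that $R(z) \subseteq R(p) \cap R(d)$. Then $z \in P \cup F$. As $R(z)$ is disjoint from $Q$, we
have $z \notin F$, so $z \in P$. Take $w$ with $z \in R(w) \subseteq P$. Now
$w \in R(z) \subseteq R(d)$ yields $d \in R(w) \subseteq P$, a contradiction. Hence $(p,d)$ is thin, and by
symmetry so is $(d,q)$. Thus $(a,p,d,q,b)$ is a critical path with neck $L \cap L'$.

Let $F_P = \bigcup \mathcal{L}_P$ and $F_Q = \bigcup \mathcal{L}_Q$, and define
\[
Z = (F_Q \setminus F_P) \cup (F_P \cap F_Q \cap Y).
\]
Let $L \in \mathcal{L}_P$. If $L$ is disjoint from $F_Q$, then $L \nsubseteq Z$. Otherwise $L$ includes
a neck contained in $F_P \cap F_Q$, and a point of this neck outside $Y$ shows that $L \nsubseteq Z$.
Let $L' \in \mathcal{L}_Q$. If $L'$ is disjoint from $F_P$, then $L' \subseteq Z$. Otherwise $L'$ includes
a neck contained in $F_P \cap F_Q$, and a point of this neck in $Y$ belongs to $L' \cap Z$. Therefore $Z$
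separates $(P,Q)$, and Theorem~\ref{Thm:Main} applies.
\end{proof}

\begin{corollary} \label{Cor:Cases}
$\RS$ is a complete lattice in each of the following cases:
\begin{enumerate}[\rm (a)]
\item $R$ satisfies {\rm (C)}.
\item $R$ has no thin pairs; in particular, $R$ is induced by an irredundant covering.
\item $R^2$ is an equivalence.
\item For each $x \in U$, there is $y \neq x$ with $R(y) = R(x)$.
\item $U$ has a topology in which every $R(x)$ is open and some set and its complement are both dense.
\end{enumerate}
\end{corollary}

\begin{proof}
In cases (a)--(c) there is no critical path. Indeed, \eqref{Eq:Critical} implies that no two
nonconsecutive terms of a critical path are related. Its terms are then distinct, and (C) fails.
Case (b) is clear by Proposition~\ref{Prop:Known}(b). In case (c), $a \, R^2 \, d$ and $d \, R^2 \, b$
would give $R(a) \cap R(b) \neq \emptyset$.

In case (d), every neck is a union of classes of the equivalence defined by $R(x) = R(y)$, and we let
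$Y$ contain exactly one point of each class. In case (e), every neck is a nonempty open set, and we let
$Y$ be a dense set with a dense complement.
\end{proof}

By (d), doubling all points turns any tolerance into one for which $\RS$ is a complete lattice. So the
lattice property cannot be described by forbidden restrictions.

\begin{example}
(a) Let $U = \mathbb{Z}_6$ and $R(x) = \{x-1,x,x+1\}$. Then (C) fails and $R$ has thin pairs, so
neither of the two theorems of \cite{JR14} applies. The ends of a chordless path of length four have a
common neighbour. Hence there is no critical path, and $\RS$ is a lattice.

\medskip\noindent
(b) Let $U = \mathbb{R}^n$ with the Euclidean norm, and let $\varepsilon > 0$. For the tolerance
$\|x - y\| < \varepsilon$, the ordered set $\RS$ is a complete lattice by Corollary~\ref{Cor:Cases}(e).
For the tolerance $\|x - y\| \leq \varepsilon$, it is not a lattice. Indeed, the open half-spaces
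$P = \{x \mid x_1 < 0\}$ and $Q = \{x \mid x_1 > 0\}$ belong to $\wp(U)^\UP$, and the points
$(\mp\varepsilon,0,\ldots,0)$ show that $\{0\} \in \mathcal{L}_P \cap \mathcal{L}_Q$.
\end{example}

There is also a sufficient condition in terms of the lattice of approximations.

\begin{proposition} \label{Prop:Orthomodular}
If $\wp(U)^\DOWN$ is orthomodular, then $\RS$ is a complete lattice.
\end{proposition}

\begin{proof}
Let $P,Q \in \wp(U)^\UP$ be disjoint. Suppose that $p \in P \setminus P^\DOWN$ and
$R(p) \subseteq P \cup F$. Then $A = P^\DOWN$ is a proper subset of $B = (P \cup R(p))^\DOWN$, and
orthomodularity gives an element $z \in B \cap A^\top$. Since $A^\top = P^c$ and
$z \in R(z) \subseteq P \cup F$, we have $z \in F$. But then $R(z)$ meets $Q$, a contradiction. So
$\mathcal{L}_P = \emptyset$, and $Z = F$ separates $(P,Q)$.
\end{proof}

For finite $U$, the tolerances for which $\RS$ is a distributive lattice are those induced by
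irredundant coverings \cite{JR14}. The next theorem settles the general case and the modular case.

\begin{theorem} \label{Thm:Distributive}
$\RS$ is a modular lattice if and only if $\wp(U)^\DOWN$ is modular. Moreover, the following assertions
are equivalent:
\begin{enumerate}[\rm (a)]
\item $\RS$ is a distributive lattice.
\item $\wp(U)^\DOWN$ is a Boolean lattice.
\item $R$ has no thin pairs.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\RS$ is a lattice, then it is complete by Theorem~\ref{Thm:Main}. By
Proposition~\ref{Prop:Known}(a), it then satisfies the same lattice identities as
$\wp(U)^\DOWN \cong \wp(U)^\UP$. If $\wp(U)^\DOWN$ is modular, then $\RS$ is a lattice by
Proposition~\ref{Prop:Orthomodular}. This proves the first claim and (a)$\Leftrightarrow$(b).

(b)$\Rightarrow$(c): Suppose that $(x,y)$ is thin. Then $A = R(x)^\DOWN$ and $B = R(y)^\DOWN$ are
disjoint, and distributivity gives $B \subseteq A^\top = A^{\UP c}$. This is impossible, because $x \in A$,
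$y \in B$, and $x \, R \, y$.

(c)$\Rightarrow$(b): Let $A,B \in \wp(U)^\DOWN$ be disjoint. If $x \in A$ and $y \in B$ were related, then
any $z$ with $R(z) \subseteq R(x) \cap R(y)$ would belong to
$A^{\UP\DOWN} \cap B^{\UP\DOWN} = A \cap B$. Hence $B \subseteq A^\top$, and $A^\top$ is the
pseudocomplement of $A$. In a pseudocomplemented lattice, the elements equal to their double
pseudocomplement form a Boolean lattice in the inherited order \cite{Frink62}. Here these are all the
elements.
\end{proof}

\begin{example}
Let $U$ be the set of nonempty open intervals with rational endpoints, two intervals being related if
they intersect. There are no thin pairs, since we may take $z = x \cap y$. Every interval $z$ has a
subinterval $w$ with $R(z) \nsubseteq R(w)$. By Proposition~\ref{Prop:Known}(b), $R$ is not induced by an
irredundant covering, and yet $\RS$ is a complete distributive lattice.
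\end{example}

\section{Complexity of the lattice property}
\label{Sec:Complexity}

In this section, we show that (L) cannot be simplified in general. We first translate a colouring
problem for arbitrary set systems into the lattice property. Then we encode quantified formulas in
that colouring problem.

Let $\mathcal{G}$ and $\mathcal{H}$ be indexed families of subsets of a set $D$. A \emph{pattern} is a
pair $(G_0,H_0)$ of disjoint sets, where $G_0$ is a union of members of $\mathcal{G}$ and $H_0$ is a
union of members of $\mathcal{H}$. Empty unions are allowed. A set $X$ \emph{realizes} this pattern if
$G_0 \subseteq X \subseteq D \setminus H_0$ and, for all $G \in \mathcal{G}$ and $H \in \mathcal{H}$,
\begin{equation} \label{Eq:Realize}
G \subseteq X \text{ implies } G \subseteq G_0, \qquad
H \cap X = \emptyset \text{ implies } H \subseteq H_0 .
\end{equation}
We say that $(\mathcal{G},\mathcal{H})$ is \emph{flexible} if every pattern is realized by some set.

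Let $U$ consist of the elements of $D$, four new points $e,f,g,h$, and new points $\widehat{G}$ and
$\widehat{H}$, one for each member of $\mathcal{G}$ and one for each member of $\mathcal{H}$. We put
\[
K_0 = D \cup \{e,f\}, \qquad K_1 = \{e,g\} \cup \{ \widehat{G} \mid G \in \mathcal{G} \}, \qquad
K_2 = \{f,h\} \cup \{ \widehat{H} \mid H \in \mathcal{H} \}.
\]
Let $R(\mathcal{G},\mathcal{H})$ be the least tolerance on $U$ that includes each $K_i \times K_i$,
relates each $\widehat{G}$ to all elements of $G$, and relates each $\widehat{H}$ to all elements of $H$.

\begin{proposition} \label{Prop:Embedding}
The tolerance $R = R(\mathcal{G},\mathcal{H})$ satisfies $R^3 = U \times U$, and $\RS$ is a lattice if and
only if $(\mathcal{G},\mathcal{H})$ is flexible.
\end{proposition}

\begin{proof}
Every point is related to $e$ or to $f$, and $e \, R \, f$. Hence $R^3 = U \times U$. We have
\[
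R(g) = K_1, \qquad R(\widehat{G}) = K_1 \cup G, \qquad R(h) = K_2, \qquad R(\widehat{H}) = K_2 \cup H,
\]
and $\{e,f\} \subseteq R(x)$ for all $x \in K_0$.

Let $P,Q \in \wp(U)^\UP$ be disjoint. If one of them is empty, then so is the frontier. Otherwise each
of them contains exactly one of $e$ and $f$, and by symmetry we may assume that $e \in P$ and $f \in Q$.
Then
\[
P = K_1 \cup G_0 \quad \text{and} \quad Q = K_2 \cup H_0
\]
for some pattern $(G_0,H_0)$. Conversely, every pattern arises in this way. The frontier of this pair is
$F = D \setminus (G_0 \cup H_0)$, and
\begin{align*}
\mathcal{L}_P &= \{ G \setminus G_0 \mid G \in \mathcal{G},\ G \nsubseteq G_0,\ G \cap H_0 = \emptyset \},\\
\mathcal{L}_Q &= \{ H \setminus H_0 \mid H \in \mathcal{H},\ H \nsubseteq H_0,\ H \cap G_0 = \emptyset \}.
\end{align*}
Therefore $Z \subseteq F$ separates $(P,Q)$ if and only if $G_0 \cup Z$ realizes $(G_0,H_0)$. The claim
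follows from Theorem~\ref{Thm:Main}.
\end{proof}

Next we consider a sequence $\Phi = (C_j)_{j \in J}$ of nonempty, at most countable clauses, whose
variables are divided into universal and existential ones. We assume that either $J = \mathbb{Z}_m$, or
$J = \mathbb{N}$ and every clause is repeated infinitely often. In both cases, for each $j \in J$ the list
$C_j, C_{j+1}, C_{j+2}, \ldots$ contains all the clauses. We call $\Phi$ \emph{true} if every assignment of
the universal variables extends to an assignment satisfying all clauses.

Let $I_j = \{ (j,\ell) \mid \ell \in C_j \}$ and $I = \bigcup_{j \in J} I_j$. For $i = (j,\ell)$, we write
$\ell(i) = \ell$. The notation $i \bowtie k$ means that $\ell(i)$ and $\ell(k)$ are negations of each other.
The set $D$ consists of the disjoint sets
\[
A = \{ a_i \mid i \in I \} \quad \text{and} \quad
B = \{ b_i \mid i \in I \} \cup \{ s_{ik} \mid i,k \in I,\ i \bowtie k \},
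\]
a point $t$, and two points $u_y$ and $v_y$ for each universal variable $y$. The members of
$\mathcal{G}_\Phi$ and $\mathcal{H}_\Phi$ are the sets
\begin{align*}
G^1_i &= \{a_i,b_i\} \cup \{ s_{ik} \mid i \bowtie k \}, &
H^1_i &= \{b_i\} \cup \{ a_k \mid k \in I_{j+1} \}, \\
G^2_{ik} &= \{a_i,a_k\}, &
H^2_{ik} &= \{s_{ik},a_k\}, \\
G^3 &= \{t\} \cup B, &
H^3 &= \{t\} \cup A, \\
G^4_y &= \{u_y,v_y\} \cup \{ b_i \mid \ell(i) = \neg y \}, &
H^4_y &= \{u_y,v_y\} \cup \{ a_i \mid \ell(i) = y \}.
\end{align*}
In the first line, $j \in J$ and $i \in I_j$. In the second line, $i \bowtie k$. In the last line, $y$ is a
universal variable. The superscript of a member is called its \emph{type}.

The members of types 1--3 ask for a walk that picks a literal from each clause and never picks two
opposite literals. This is the idea of paths with forbidden pairs due to H.~N.~Gabow, S.~N.~Maheshwari,
and L.~J.~Osterweil \cite{GMO76}. The difficulty here is that \emph{all} patterns have to be realized,
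including those that do not correspond to assignments. The points $s_{ik}$ and $t$ take care of these.

\begin{lemma} \label{Lem:Degenerate}
Let $(G_0,H_0)$ be a pattern of $(\mathcal{G}_\Phi,\mathcal{H}_\Phi)$. If $G_0$ includes a member of
$\mathcal{G}_\Phi$ of type at most $3$, or $H_0$ includes a member of $\mathcal{H}_\Phi$ of type at most $3$,
then $(G_0,H_0)$ is realized by some set.
\end{lemma}

\begin{proof}
Let $X$ consist of the elements of $G_0$ and the following points:
\begin{itemize}
\item every $b_i$ and every $u_y$ that is not in $H_0$;
\item every $s_{ik} \notin H_0$ such that $a_k \notin G_0$;
\item the point $t$, if $t \notin H_0$ and $A \cap G_0 = \emptyset$.
\end{itemize}
Then $G_0 \subseteq X \subseteq D \setminus H_0$ and $X \cap A = G_0 \cap A$. We verify \eqref{Eq:Realize}.

Each of the points $b_i$, $s_{ik}$, $t$, and $u_y$ lies in exactly one member of $\mathcal{H}_\Phi$, namely in
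$H^1_i$, $H^2_{ik}$, $H^3$, and $H^4_y$, respectively. If one of these members is disjoint from $X$, then
the definition of $X$ shows that the corresponding point is in $H_0$. Since $H_0$ is a union of members,
the whole member is included in $H_0$.

If $G^2_{ik} \subseteq X$, then $G^2_{ik} \subseteq X \cap A \subseteq G_0$. If $G^4_y \subseteq X$, then
$v_y \in G_0$. As no other member of $\mathcal{G}_\Phi$ contains $v_y$, we get $G^4_y \subseteq G_0$.

Suppose that $G^1_i \subseteq X$ and $G^1_i \nsubseteq G_0$. Then $a_i \in G_0$, and so $G_0$ includes a
member of type 2 containing $a_i$. That is, $a_k \in G_0$ for some $k$ with $i \bowtie k$. Now
$s_{ik} \in X$ forces $s_{ik} \in G_0$. The only members of $\mathcal{G}_\Phi$ containing $s_{ik}$ are $G^1_i$
and $G^3$, so $G^3 \subseteq G_0$. But then $G^1_i \subseteq \{a_i\} \cup B \subseteq G_0$, a contradiction.

Finally, suppose that $G^3 \subseteq X$ and $G^3 \nsubseteq G_0$. Then $t \in X \setminus G_0$, and therefore
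$t \notin H_0$ and $A \cap G_0 = \emptyset$. Thus $G_0$ includes no member of $\mathcal{G}_\Phi$ of type at
most 3, and $H^3 \nsubseteq H_0$. By our assumption, $H_0$ includes some $H^1_i$ or $H^2_{ik}$. Hence $H_0$
meets $B$, which contradicts $B \subseteq X$.
\end{proof}

\begin{proposition} \label{Prop:Reduction}
The pair $(\mathcal{G}_\Phi,\mathcal{H}_\Phi)$ is flexible if and only if $\Phi$ is true.
\end{proposition}

\begin{proof}
By Lemma~\ref{Lem:Degenerate}, only the patterns
\begin{equation} \label{Eq:Pattern}
G_0 = \bigcup_{y \in Y_1} G^4_y, \qquad H_0 = \bigcup_{y \in Y_0} H^4_y
\end{equation}
need to be considered, where $Y_1$ and $Y_0$ are sets of universal variables. These two unions are
disjoint exactly when $Y_1 \cap Y_0 = \emptyset$.

($\Leftarrow$)\, Let $Y_1$ and $Y_0$ be disjoint. Since $\Phi$ is true, some satisfying assignment makes
the variables in $Y_1$ true and those in $Y_0$ false. Let $X$ consist of all the points $s_{ik}$ together
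with
\[
\{ a_i \mid \ell(i) \text{ is true} \} \cup \{ b_i \mid \ell(i) \text{ is false} \} \cup
\{ u_y \mid y \notin Y_0 \} \cup \{ v_y \mid y \in Y_1 \}.
\]
Then $G_0 \subseteq X \subseteq D \setminus H_0$. The set $X$ includes no $G^1_i$ and no $G^2_{ik}$, and it
does not include $G^3$, because $t \notin X$. Every clause has a true literal, so $X$ meets each $H^1_i$ and
$H^3$. It also meets each $H^2_{ik}$. Finally, $G^4_y \subseteq X$ implies $y \in Y_1$, and
$H^4_y \cap X = \emptyset$ implies $y \in Y_0$. Hence $X$ realizes $(G_0,H_0)$.

($\Rightarrow$)\, Given an assignment $\beta$ of the universal variables, let $Y_1$ and $Y_0$ be the sets of
its true and false variables, and let $X$ realize the pattern \eqref{Eq:Pattern}. The set $G_0$ is disjoint
from $A \cup \{t\}$, and $H_0$ is disjoint from $B \cup \{t\}$. By \eqref{Eq:Realize}, $X$ includes no member
of $\mathcal{G}_\Phi$ of type at most 3, and it meets every member of $\mathcal{H}_\Phi$ of type at most 3.

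We claim that $X \cap A \neq \emptyset$. Otherwise $H^3$ gives $t \in X$, while the sets $H^1_i$ and
$H^2_{ik}$ give $B \subseteq X$. Then $G^3 \subseteq X$, a contradiction.

Let $a_i \in X$ with $i \in I_j$. For every $k$ with $i \bowtie k$, the set $G^2_{ik}$ gives $a_k \notin X$, and
then $H^2_{ik}$ gives $s_{ik} \in X$. As $G^1_i \nsubseteq X$, we conclude that $b_i \notin X$. Now $H^1_i$
shows that $a_k \in X$ for some $k \in I_{j+1}$. By induction, the set
$\Lambda = \{ \ell(i) \mid a_i \in X \}$ meets every clause, and it contains no two opposite literals.

If $y \in Y_0$, then $y \notin \Lambda$, because $a_i \in H_0$ whenever $\ell(i) = y$. If $y \in Y_1$, then
$\neg y \notin \Lambda$, because $\ell(i) = \neg y$ implies $b_i \in G_0 \subseteq X$, while $a_i \in X$ implies
$b_i \notin X$. Therefore $\beta$ extends to an assignment that makes all literals of $\Lambda$ true, and this
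assignment satisfies every clause.
\end{proof}

We now obtain our second main result.

\begin{theorem} \label{Thm:Finite}
It is $\Pi_2^p$-complete to decide, for a tolerance $R$ on a finite set $U$, whether $\RS$ is a lattice.
This remains so for the tolerances satisfying $R^3 = U \times U$.
\end{theorem}

\begin{proof}
Given $A,B,Z \subseteq U$, one can check in polynomial time whether $A^\UP$ and $B^\UP$ are disjoint and
whether $Z$ separates them. By Theorem~\ref{Thm:Main}, the problem is in $\Pi_2^p$. For a finite $\Phi$ with
$J = \mathbb{Z}_m$, the tolerance $R(\mathcal{G}_\Phi,\mathcal{H}_\Phi)$ is computable in polynomial time.
By Propositions~\ref{Prop:Embedding} and~\ref{Prop:Reduction}, it satisfies $R^3 = U \times U$, and its rough
sets form a lattice exactly when $\Phi$ is true.
\end{proof}

The exponent 3 is the least possible, because $\RS$ is always a lattice if $R^2 = U \times U$, by
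Corollary~\ref{Cor:Cases}(c).

The same construction gives a lower bound that needs no assumption from complexity theory. The tolerances
on $\mathbb{N}$ form a closed subset of $2^{\mathbb{N} \times \mathbb{N}}$, and thus a Polish space.

\begin{theorem} \label{Thm:Countable}
The set of the tolerances on $\mathbb{N}$ for which $\RS$ is a lattice is
$\boldsymbol{\Pi}^1_2$-complete.
\end{theorem}

\begin{proof}
Condition (L) has the form $(\forall A)(\forall B)(\exists Z)\,\psi$, where $\psi$ is a first-order formula
in $R$, $A$, $B$, and $Z$. So the set in question is $\boldsymbol{\Pi}^1_2$ by Theorem~\ref{Thm:Main}.

Let $E \subseteq 2^{\mathbb{N}}$ be given by \eqref{Eq:NormalForm}. The empty set is the preimage under a
suitable constant map, so we may assume that $E \neq \emptyset$. Then every $O_n$ is nonempty. We use
variables $z_r$, $y_r$, and $x_r$ for the $r$th coordinates of $\zeta$, $\eta$, and $\xi$. Each $O_n$ is a
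union of basic open sets $O_{nk}$, $k \in \mathbb{N}$, and each $O_{nk}$ is defined by the conjunction of a
finite set $T_{nk}$ of literals. Take new variables $w_{nk}$. For $\zeta \in 2^{\mathbb{N}}$, let
$\Phi_\zeta$ consist of the following clauses:
\begin{itemize}
\item $\{ w_{nk} \mid k \in \mathbb{N} \}$ for each $n$;
\item $\{ \neg w_{nk}, \ell \}$ for all $n$, $k$, and $\ell \in T_{nk}$;
\item for each $r$, the clause $\{z_r\}$ if $\zeta(r) = 1$, and the clause $\{\neg z_r\}$ if $\zeta(r) = 0$.
\end{itemize}
The variables $y_r$ are universal and all others are existential. We list the clauses with infinitely many
repetitions, in an order that does not depend on $\zeta$. By \eqref{Eq:NormalForm}, $\Phi_\zeta$ is true if
and only if $\zeta \in E$.

Let $R_\zeta$ be the tolerance $R(\mathcal{G}_{\Phi_\zeta},\mathcal{H}_{\Phi_\zeta})$, and let $U_\zeta$ be its
countably infinite universe. We name each $i \in I$ by the number of its clause and its position in that
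clause. Then all points of all $U_\zeta$ have names in one fixed countable set. Only the signs in the last
group of clauses depend on $\zeta$. Hence finitely many coordinates of $\zeta$ decide whether a given name
belongs to $U_\zeta$, and whether two given names are $R_\zeta$-related. Enumerating $U_\zeta$ in a fixed order
of type $\omega$ on the names, we obtain a continuous map from $2^{\mathbb{N}}$ to the tolerances on
$\mathbb{N}$. By Propositions~\ref{Prop:Embedding} and~\ref{Prop:Reduction}, the rough sets of $R_\zeta$ form a
lattice if and only if $\zeta \in E$.
\end{proof}

An \emph{$\exists\forall$-sentence} is a second-order sentence
$(\exists S_1) \cdots (\exists S_k)(\forall T_1) \cdots (\forall T_l)\,\psi$, where $k,l \geq 0$, the $S_i$ and
$T_j$ range over relations on $U$ of any fixed arities, and $\psi$ is a first-order formula in these relations
and $R$.

\begin{corollary} \label{Cor:Optimal}
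Consider the property that $\RS$ is a lattice.
\begin{enumerate}[\rm (a)]
\item For countable tolerances, it is not equivalent to any $\exists\forall$-sentence, nor to any set of
first-order sentences.
\item For finite tolerances, it is not equivalent to any $\exists\forall$-sentence, unless
$\Pi_2^p = \Sigma_2^p$.
\end{enumerate}
\end{corollary}

\begin{proof}
Among the tolerances on $\mathbb{N}$, an $\exists\forall$-sentence defines a $\boldsymbol{\Sigma}^1_2$ set, and a
set of first-order sentences defines a Borel set. Among finite tolerances, an $\exists\forall$-sentence defines
a problem in $\Sigma_2^p$. Now apply Theorems~\ref{Thm:Countable} and~\ref{Thm:Finite}.
\end{proof}

\section{Some concluding remarks}

Condition (L) characterizes the tolerances whose rough sets form a lattice, and such a lattice is always
complete. Corollary~\ref{Cor:Optimal} rules out the two most familiar kinds of simpler answer: the existence
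of an auxiliary relation on $U$ with first-order properties, and the absence of a configuration with
first-order properties. In contrast, $\RS$ is a \emph{distributive} lattice exactly when a first-order
condition holds (Theorem~\ref{Thm:Distributive}). The lower bounds of Section~\ref{Sec:Complexity} also apply
to the reflexive relations studied in \cite{JR23,JR24,JR26}, since these include all tolerances.

The tolerances used in our reduction have large neighbourhoods. We do not know the complexity of the lattice
property for finite tolerances in which $|R(x)|$ is bounded by a constant.

\end{document}
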